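\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{step}{Step}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pt}{\partial}

\title{A sharp additive bound for the oriented diameter of semicomplete multipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a digraph is obtained by deleting one arc from each of its $2$-cycles. Gutin, Koh, Tay and Yeo [Graphs Combin., 2002] conjectured that, for some absolute constant $c$, every strong bridgeless semicomplete multipartite digraph of diameter $d$ has an orientation of diameter at most $d+c$. Gutin and Yeo proved the bipartite case.

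We prove the conjecture with $c=2$, which is the least possible value. We also determine how far it extends: for a graph $H$, an additive bound holds for all strong bridgeless digraphs whose underlying graph has no induced $H$ if and only if $H$ is an induced subgraph of $P_4$ or $2K_2$. Both proofs adapt the potential method that Feng, Lei, Lian and Ren introduced for graphs of diameter $4$.
\end{abstract}

\section{Introduction}

Our digraphs are finite, have at least three vertices, and have neither loops nor parallel arcs; $2$-cycles are allowed. The {\it underlying graph} of a digraph $D$ is the simple graph in which two vertices are adjacent when $D$ has an arc between them. We call $D$ {\it bridgeless} if this graph has no bridge, and {\it semicomplete multipartite} if this graph is complete multipartite. Let $\dist(x,y)$ be the length of a shortest dipath from $x$ to $y$ in $D$, and let $\diam(D)$ be the largest of these distances. The digraph is {\it strong} if $\diam(D)$ is finite. An {\it orientation} of $D$ is obtained by deleting exactly one arc from each $2$-cycle, and the {\it oriented diameter} $\odiam(D)$ is the least diameter of an orientation of $D$. Boesch and Tindell \cite{BT} showed that $\odiam(D)$ is finite exactly when $D$ is strong and bridgeless. The only strong semicomplete multipartite digraphs with a bridge are the bidirected stars.

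In general, orienting can increase the diameter quadratically. For undirected graphs, that is, when every arc lies on a $2$-cycle, this was discovered by Chv\'atal and Thomassen \cite{CT}. The largest oriented diameter of a bridgeless graph of diameter $d$ is now known to be $\lceil d^2/2\rceil+d+O(1)$ \cite{Ai}. Quadratic upper bounds for digraphs are given in \cite{CGT,BBR}.

Some dense classes behave much better. Bridgeless complete multipartite graphs have oriented diameter at most $4$ \cite{G94,P,S}. Gutin and Yeo \cite{GY} proved that $\odiam(D)\le\max\{5,\diam(D)\}$ for strong bridgeless semicomplete bipartite digraphs, and they obtained additive bounds for quasi-transitive and locally semicomplete digraphs. Gutin, Koh, Tay and Yeo \cite{GKTY} studied certain semicomplete multipartite digraphs and proposed the following; see \cite{BG} for background.

\begin{conjecture}[\cite{GKTY}]\label{conj}
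There is a constant $c$ such that $\odiam(D)\le\diam(D)+c$ for every strong bridgeless semicomplete multipartite digraph $D$.
\end{conjecture}

We know of no earlier additive bound for the whole class. We prove the conjecture with the best constant.

\begin{theorem}\label{thm:main}
Every strong bridgeless semicomplete multipartite digraph $D$ satisfies $\odiam(D)\le\diam(D)+2$. The constant $2$ cannot be lowered.
\end{theorem}

A graph is {\it $H$-free} if it has no induced copy of $H$. The complete multipartite graphs are the $(K_2\cup K_1)$-free graphs, so it is natural to ask which other forbidden subgraphs force an additive bound. Our second result answers this. Here $P_4$ is the path on four vertices and $2K_2$ consists of two disjoint edges.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_4$ or $2K_2$, then $\odiam(D)\le\diam(D)+14$ for every strong bridgeless digraph $D$ with an $H$-free underlying graph. For every other $H$, the difference $\odiam(D)-\diam(D)$ is unbounded on these digraphs.
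\end{theorem}

The obstacle in Conjecture~\ref{conj} is that the arcs cannot be deleted one at a time without loss. Already for a single $2$-cycle, both choices may increase the diameter (Proposition~\ref{prop:sharp}). A shortest dipath may meet many $2$-cycles, and these losses must be kept from adding up.

We control them with the method of Feng, Lei, Lian and Ren \cite{FLLR}, who showed that bridgeless graphs of diameter $4$ have oriented diameter at most $16$. They first arrange that every vertex is close to a small core in at least one direction. In the other direction they assign a potential, the length of a shortest route that the unoriented edges still allow, and they orient these edges according to the potential. The few pairs not covered by the resulting estimates are handled by inspecting a shortest path between them. Their potentials are bounded by constants. Ours are unbounded, and we compare them with distances in $D$ instead. The core in Theorem~\ref{thm:main} is found by the extremal degree argument familiar from the study of kings in multipartite tournaments \cite{G86,PT}.

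Section~\ref{sec:pre} contains two reductions, the notation and an outline of the proofs. The orientation for Theorem~\ref{thm:main} is built in Section~\ref{sec:orientation}, and its diameter is bounded in Section~\ref{sec:bound}. Theorem~\ref{thm:dichotomy} is proved in Section~\ref{sec:potentials}.

\section{Preliminary}\label{sec:pre}

Let $D$ be a strong bridgeless semicomplete multipartite digraph with vertex set $V$. Fix a vertex $s$ of minimum out-degree, and let $S$ be the partite set containing $s$. Writing $N^+(x)$ for the out-neighborhood of $x$ in $D$, put
\[
F_1=N^+(s),\qquad F_0=\{x\in V: N^+(x)=F_1\}.
\]
Vertices with equal out-neighborhoods are nonadjacent. Hence $F_0\subseteq S$, while $F_1\cap S=\emptyset$. The choice of $s$ gives the following.

\begin{observation}\label{obs:degree}
Every vertex outside $F_0$ has an out-neighbor outside $F_1$.
\end{observation}

We first settle the case in which these two sets cover $V$.

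\begin{lemma}\label{lem:twolayers}
If $V=F_0\cup F_1$, then $\odiam(D)\le\diam(D)+2$.
\end{lemma}

\begin{proof}
Suppose that $|F_0|=1$. Then the minimum out-degree is $|V|-1$, so every two vertices form a $2$-cycle. Take a transitive tournament on $V$ and reverse the arc from its source to its sink. This orientation has diameter at most $3=\diam(D)+2$.

Now let $|F_0|\ge2$. Then $\diam(D)\ge2$, and $|F_1|\ge2$ as $D$ is bridgeless. Consider the bipartite graph formed by the $2$-cycles between $F_0$ and $F_1$. It has no isolated vertex in $F_1$ by Observation~\ref{obs:degree}, and none in $F_0$ since $D$ is strong. An edge-minimal spanning subgraph without isolated vertices is a union of disjoint stars. There are at least two stars, because $|F_0|,|F_1|\ge2$.

Let the $i$th star meet $F_0$ in $S_i$ and $F_1$ in $T_i$. Keep all arcs from $T_i$ to $S_i$, and all arcs from $S_i$ to $T_j$ for $j\ne i$. For $i\neq j$, each set in the cyclic sequence $S_i,T_j,S_j,T_i$ then sends all possible arcs to the next one. Any two vertices occur in a common sequence of this kind. Hence the diameter is at most $4$, however the other $2$-cycles are treated.
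\end{proof}

The upper bound in Theorem~\ref{thm:main} therefore reduces to the next statement.

\begin{theorem}\label{thm:reduced}
If $V\ne F_0\cup F_1$, then $\odiam(D)\le\diam(D)+2$.
\end{theorem}

A graph is a {\it join} if its vertex set has a partition into nonempty sets $A$ and $B$ with every vertex of $A$ adjacent to every vertex of $B$. We use one known result.

\begin{theorem}[Seinsche \cite{Se}]\label{thm:seinsche}
Every connected $P_4$-free graph with at least two vertices is a join.
\end{theorem}

Consequently, the upper bound in Theorem~\ref{thm:dichotomy} follows from a more general one.

\begin{theorem}\label{thm:join}
Let $D$ be a strong bridgeless digraph whose underlying graph is a join or is $2K_2$-free. Then $\odiam(D)\le\diam(D)+14$.
\end{theorem}

\subsection{Additional notation}

A $2$-cycle on $x,y$ is regarded as an unoriented {\it edge}. Orienting it from $x$ to $y$ means keeping the arc $xy$ and deleting $yx$. An arc on no $2$-cycle is {\it fixed}, and it belongs to every orientation. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that are adjacent to a vertex of $C$, and let $N[C]=C\cup N(C)$. The in-neighborhood of $x$ in $D$ is $N^-(x)$.

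We write $x\to y$ when the arc $xy$ belongs to the orientation being built, and $X\to Y$ when this holds for all $x\in X$ and $y\in Y$. Distances in that orientation are denoted by $\pt$. The distance from or to a set is the minimum over its vertices.

\medskip\noindent{\bf Convention.} From now on, $d=\diam(D)$. Neighborhoods and $\dist$ refer to $D$ unless stated otherwise. Ties in an orientation rule are broken arbitrarily, and edges not covered by any rule are oriented arbitrarily.

\subsection{Proof sketch of Theorems~\ref{thm:reduced} and~\ref{thm:join}}

For Theorem~\ref{thm:reduced}, the core is $F_0$ and the potential of a vertex is its distance from $F_0$. We orient the edges towards larger potential, with a small exception next to $F_0$. Arcs that drop by two or more layers are fixed, and they provide short routes back to the first layers. This gives the required bound unless the source lies in $F_1$ and the target has potential $d$. For such a pair, a shortest dipath of $D$ has at most one arc that does not raise the potential. We orient the edges inside each layer so that this arc can always be replaced by a dipath of length at most $3$.

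For Theorem~\ref{thm:join}, short routes back need not exist, so we use two classes and two potentials as in \cite{FLLR}. One class is entered from the core in one step, and the other reaches the core in one step. A dipath of $D$ from the first class to the second must cross between them or visit the core. This bounds the \emph{sum} of the two potentials by $d$ plus a constant.

\section{The orientation}\label{sec:orientation}

In this section and in the proof of Theorem~\ref{thm:reduced}, $D$ is as in that theorem.

\subsection{Partition of $V$}

For $i\ge2$, let $F_i=\{x\in V:\dist(F_0,x)=i\}$. The same formula describes $F_0$ and $F_1$. We have $F_2\ne\emptyset$, so $d\ge2$, and $F_i=\emptyset$ for $i>d$. Split the first layer into
\[
F_1^*=\{x\in F_1:N^+(x)\cap F_2\ne\emptyset\}\qquad\text{and}\qquad Z=F_1\setminus F_1^*.
\]
Note that $F_1^*\ne\emptyset$.

\begin{observation}\label{obs:layers}
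The following hold in $D$.
\begin{itemize}
\item[(1)] If $x\in F_i$ and $y\in F_j$ lie in different partite sets and $i\ge j+2$, then $xy$ is a fixed arc.
\item[(2)] Every $z\in Z$ has an out-neighbor in $F_0$. If $F_0=\{s\}$, then $F_1^*\subseteq N^+(z)$.
\end{itemize}
\end{observation}

\begin{proof}
In (1), the two vertices are adjacent, and no arc raises the layer by more than one. The first part of (2) follows from Observation~\ref{obs:degree}. If $F_0=\{s\}$, then $N^+(z)\subseteq(F_1\setminus\{z\})\cup\{s\}$, and equality holds because $|N^+(z)|\ge|F_1|$.
\end{proof}

\subsection{Orienting the edges}

By Observation~\ref{obs:layers}(1), every edge lies inside a layer or joins two consecutive layers. The set $F_0$ is independent.

\begin{step}\label{step:between}
If $|F_0|\ge2$, choose for each $z\in Z$ one out-neighbor $k_z\in F_0$ and orient $z\to k_z$. Orient every other edge between consecutive layers towards the higher layer.
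\end{step}

\begin{step}\label{step:inside}
The edges inside the layers are oriented as follows.
\begin{itemize}
\item[(S2.1)] In $F_1$, orient each edge towards the end with more out-neighbors in $F_2$.
\item[(S2.2)] In $F_2$, orient each edge that has an end in $S$ away from that end.
\item[(S2.3)] In $F_i$ with $i\ge3$, orient each edge away from the end with more in-neighbors in $F_{i-1}$.
\end{itemize}
\end{step}

We record the arcs that are now available.

\begin{observation}\label{obs:arcs}
The following hold in the orientation.
\begin{itemize}
\item[(1)] Every arc of $D$ from $F_i$ to $F_{i+1}$ with $i\ge1$ is kept, and so is every arc from $Z$ to $F_1^*$.
\item[(2)] $F_0\to F_1^*$, and each $z\in Z$ receives an arc from $F_0$.
\item[(3)] If $x\in F_i\setminus S$ with $i\ge2$, then $x\to F_0$. If $x\in F_i\cap S$ with $i\ge3$, then $x\to F_1$.
\item[(4)] If $y\in F_j$ and $y\notin F_0\cup Z$, then $\pt(F_1^*,y)\le j-1$. Hence $\pt(k,y)\le j$ for every $k\in F_0$.
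\end{itemize}
\end{observation}

\begin{proof}
Items (1) and (2) follow from Step~\ref{step:between} and (S2.1), and (3) follows from Observation~\ref{obs:layers}(1). For (4), take a shortest dipath of $D$ from $F_0$ to $y$. Its second vertex lies in $F_1^*$, so (1) and (2) apply.
\end{proof}

Next we bound the distances back to the bottom.

\begin{proposition}\label{prop:return}
Let $y\in F_0\cup Z$. Then $\pt(x,y)\le2$ for $x\in F_2$, and $\pt(x,y)\le3$ for $x\in F_1^*$. Moreover, $\pt(x,y)\le d+2$ for every $x\in V$.
\end{proposition}

\begin{proof}
Let $x\in F_2$, and suppose first that $y\in F_0$. If $x\notin S$, then $x\to y$. If $x\in S$, Observation~\ref{obs:degree} gives an out-neighbor $x'\notin F_1$. Since $x'\notin S$, we have $x'\in F_2\cup F_3$. The arc $xx'$ is kept by (S2.2) or Step~\ref{step:between}, so $x\to x'\to y$.

Suppose next that $y\in Z$. Then $yx$ is not an arc, so $x\to y$ unless $x$ and $y$ lie in the same partite set. In that case $x\notin S$, and $x\to k\to y$ for some $k\in F_0$ by Observation~\ref{obs:arcs}(2) and (3).

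This proves the first bound. The second follows because every vertex of $F_1^*$ sends an arc to $F_2$.

Consequently, $\pt(x,y)\le4\le d+2$ whenever $x$ sends an arc to $F_1^*$ in the orientation. This covers $x\in F_0$, the vertices $x\in F_i\cap S$ with $i\ge3$, and the vertices of $Z$ with an out-neighbor in $F_1^*$. If $x\in F_i\setminus S$ with $i\ge3$, then $x\to F_0$, so $\pt(x,y)\le2$.

Finally, let $x\in Z$ have no out-neighbor in $F_1^*$. By Observation~\ref{obs:layers}(2), $|F_0|\ge2$, so $x\to k_x$ and $\pt(x,y)\le5$. Here $N^+(x)\subseteq F_0\cup Z$, which gives $d\ge\dist(x,F_2)\ge3$. Thus $\pt(x,y)\le d+2$.
\end{proof}

\section{Proof of the diameter bound}\label{sec:bound}

Call an ordered pair $(x,y)$ {\it critical} if $x\in F_1^*$ and $y\in F_d$.

\subsection{Noncritical pairs}

\begin{lemma}\label{lem:noncritical}
If $(x,y)$ is not critical, then $\pt(x,y)\le d+2$.
\end{lemma}

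\begin{proof}
By Proposition~\ref{prop:return}, we may assume that $y\in F_j$ and $y\notin F_0\cup Z$. By Observation~\ref{obs:arcs}(4),
\[
\pt(x,y)\le\pt(x,F_0)+j,\qquad\text{and}\qquad \pt(x,y)\le j\ \text{ if } x\to F_1^*.
\]
The second estimate applies when $x\in F_i\cap S$ with $i\ge3$, and when $x\in Z$ and $|F_0|=1$. Every other $x\notin F_1^*$ has $\pt(x,F_0)\le2$, by Step~\ref{step:between}, Observation~\ref{obs:arcs}(3) and Proposition~\ref{prop:return}. Since $j\le d$, these cases are done. If $x\in F_1^*$, then $\pt(x,F_0)\le3$, and $j\le d-1$ because the pair is not critical.
\end{proof}

\subsection{Critical pairs}

\begin{lemma}\label{lem:critical}
If $(x,y)$ is critical, then $\pt(x,y)\le d+2$.
\end{lemma}

\begin{proof}
Let $R$ be a shortest dipath of $D$ from $x$ to $y$. It has at most $d$ arcs and rises by $d-1$ layers, and no arc rises by more than one layer. Hence all its arcs rise by one layer, except possibly for one arc $ab$ inside a layer $F_i$ with $i\ge1$. The rising arcs are kept by Observation~\ref{obs:arcs}(1). We may therefore assume that $ab$ exists and was deleted in Step~\ref{step:inside}, so that $b\to a$. It suffices to show that $\pt(a,b)\le3$.

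\medskip\noindent{\bf Case 1.} $i=1$.

As $d\ge2$, the vertex $b$ is followed on $R$ by some $c\in F_2$. In particular, $b\in F_1^*$. Since $R$ is shortest, $c\in N^+(b)\setminus N^+(a)$. By (S2.1), $a$ has at least as many out-neighbors in $F_2$ as $b$. So there is $a'\in F_2$ with $a'\in N^+(a)\setminus N^+(b)$.

If $a'$ and $b$ lie in different partite sets, then $a'b$ is fixed and $a\to a'\to b$. Otherwise $a'\notin S$, and $a\to a'\to s\to b$.

\medskip\noindent{\bf Case 2.} $i=2$.

By (S2.2), $a\notin S$. Hence $a\to s$, and $\pt(s,b)\le2$ by Observation~\ref{obs:arcs}(4).

\medskip\noindent{\bf Case 3.} $i\ge3$.

The vertex $a$ is preceded on $R$ by some $c\in F_{i-1}$. Since $R$ is shortest, $c\in N^-(a)\setminus N^-(b)$. By (S2.3), $b$ has at least as many in-neighbors in $F_{i-1}$ as $a$. So there is $b'\in F_{i-1}$ with $b'\in N^-(b)\setminus N^-(a)$.

If $a$ and $b'$ lie in different partite sets, then $ab'$ is fixed and $a\to b'\to b$. Otherwise, take $b''\in N^-(b')\cap F_{i-2}$. It lies outside the partite set of $a$ and $b'$. By Observations~\ref{obs:layers}(1) and~\ref{obs:arcs}(1), we obtain $a\to b''\to b'\to b$.
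\end{proof}

Lemmas~\ref{lem:noncritical} and~\ref{lem:critical} prove Theorem~\ref{thm:reduced}.

\subsection{Sharpness}

Part (1) below, a known example \cite{S}, completes the proof of Theorem~\ref{thm:main}. Part (2) shows that the form $\max\{c,\diam(D)\}$ of the bipartite bound does not extend to the whole class.

\begin{proposition}\label{prop:sharp}
The following hold.
\begin{itemize}
\item[(1)] The bidirected $K_{2,3}$ has diameter $2$ and oriented diameter at least $4$.
\item[(2)] For every $d\ge2$, there is a strong bridgeless semicomplete multipartite digraph of diameter $d$ with exactly one $2$-cycle and with oriented diameter at least $d+1$.
\end{itemize}
\end{proposition}

\begin{proof}
In a strong orientation of $K_{2,3}$, each of the three vertices of degree two has one in-neighbor and one out-neighbor. Two of them have the same out-neighbor. Their distance is even and is not $2$, which proves (1).

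For (2), put $\ell=d-1$ and take the partite sets $\{a_0\}$, $\{b_0\}$ and $\{a_i,b_i\}$ for $1\le i\le\ell$. Add the dipaths $a_0a_1\cdots a_\ell$ and $b_0b_1\cdots b_\ell$, and a $2$-cycle on $a_0,b_0$. Join every remaining pair with different indices by an arc towards the smaller index.

A vertex reaches each vertex of smaller index in at most two steps. For $j\ge i$, we have $\dist(a_i,a_j)=j-i$ and $\dist(a_0,b_j)=j+1$, and $\dist(a_i,b_j)\le j-i+2$ when $i\ge1$. By symmetry, the diameter is $\ell+1=d$.

Again by symmetry, consider the orientation that deletes $a_0b_0$. A dipath from $a_0$ to $b_\ell$ must use an arc $a_ib_j$, and every such arc now lowers the index. No arc raises the index by more than one. Hence the dipath has length at least $\ell+2$.
\end{proof}

\section{Two potentials and forbidden induced subgraphs}\label{sec:potentials}

In this section, $D$ is any strong bridgeless digraph of diameter $d$.

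\subsection{Orienting around a core}

\begin{lemma}\label{lem:core}
Let $C$ be a nonempty set of vertices such that $V\setminus N[C]$ is independent. Then the edges not contained in $C$ can be oriented so that
\[
\pt(x,C)+\pt(C,y)\le d+10\qquad\text{for all }x,y\in V.
\]
\end{lemma}

\begin{proof}
We may assume that $C\ne V$. Put $X=N(C)$ and $Y=V\setminus N[C]$. Each $w\in Y$ has an in-neighbor, an out-neighbor and at least two neighbors, all in $X$. Hence it has an in-neighbor and an out-neighbor that are distinct.

For distinct $x,x'\in X$, call $x'$ a {\it successor} of $x$, and $x$ a {\it predecessor} of $x'$, if $D$ contains the arc $xx'$ or a dipath $xwx'$ with $w\in Y$. Let $M$ be the set of vertices of $X$ that have exactly one neighbor in $C$ and form a $2$-cycle with it.

Every $x\in M$ has a successor or a predecessor. Indeed, $x$ has a neighbor $w\notin C$, since $D$ is bridgeless. The claim is clear if $w\in X$. If $w\in Y$, choose a dipath $pwq$ with $p\ne q$. If $x\notin\{p,q\}$, replace $p$ or $q$ by $x$, according to the direction of an arc between $x$ and $w$.

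\medskip\noindent{\bf The two classes.}
We orient the edges between $C$ and $X$. Afterwards, $U$ denotes the set of vertices of $X$ that receive an arc from $C$, and $W$ the set of those that send an arc to $C$. Thus $X=U\cup W$.

For $x\in X\setminus M$, orient so that $x\in U$ if $x$ has an in-neighbor in $C$, and $x\in W$ if $x$ has an out-neighbor in $C$. When both are required, $x$ has at least two neighbors in $C$, so these two neighbors can be chosen distinct.

Each vertex of $M$ goes to exactly one class. Put those without a predecessor in $U$, and those without a successor in $W$. Distribute the others so as to maximize the number of pairs $(x,x')\in U\times W$ in which $x'$ is a successor of $x$.

Call $x\in M\cap U$ {\it out-critical} if it has no successor in $W$. Such a vertex has no predecessor in $U$, for otherwise moving it to $W$ would increase the number of pairs. It does have a successor, and that successor is not out-critical, since it has the predecessor $x\in U$. Symmetrically, $y\in M\cap W$ is {\it in-critical} if it has no predecessor in $U$. It then has no successor in $W$, and it has a predecessor that is not in-critical.

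\medskip\noindent{\bf The potentials.}
For $x\in X$, let $\D(x)$ be the distance from $x$ to $W$ in $D-C$, and let $\U(x)$ be the distance from $U$ to $x$ in $D-C$.

Suppose that $x\in X$ is not out-critical. Let $P$ be a dipath of length $t$ from $x$ whose last vertex is its only vertex in $C\cup W$. We claim that
\begin{equation}\label{eq:exit}
\D(x)\le t\ \text{ if $P$ ends in $W$},\qquad \D(x)\le t+1\ \text{ if $P$ ends in $C$}.
\end{equation}
The first case is immediate. In the second, the penultimate vertex $r$ lies in $X\setminus W$ and has an out-neighbor in $C$, so $r\in M\cap U$. Either $r=x$, or the previous vertex of $X$ on $P$ is a predecessor of $r$ in $U$. In both cases $r$ is not out-critical. Hence $\D(r)\le2$, and \eqref{eq:exit} follows. The symmetric statement holds for $\U$.

Now let $x\in X$ not be out-critical, and let $y\in X$ not be in-critical. We show that
\begin{equation}\label{eq:sum}
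\D(x)+\U(y)\le d+2.
\end{equation}
By \eqref{eq:exit}, each term is at most $d+1$. So we may assume that neither is zero, that is, $x\in U\setminus W$ and $y\in W\setminus U$. Let $r_0\cdots r_m$ be a shortest dipath of $D$ from $x$ to $y$. Let $i$ be the least index with $r_i\in C\cup W$, and $j$ the largest index with $r_j\in C\cup U$.

If $i\le j$, then \eqref{eq:exit} bounds the sum by $(i+1)+(m-j+1)\le d+2$. If $i>j$, then $r_i,r_j\notin C$, and every vertex strictly between them lies in $Y$. Hence $i\le j+2$, and the sum is at most $i+(m-j)\le d+2$. This proves \eqref{eq:sum}.

Replacing an out-critical vertex by a successor, or an in-critical vertex by a predecessor, costs at most two. Therefore
\begin{equation}\label{eq:sumall}
\D(x)+\U(y)\le d+6\qquad\text{for all }x,y\in X.
\end{equation}

\medskip\noindent{\bf The remaining edges.}
Put $h(x)=\U(x)-\D(x)$ for $x\in X$. One of the two potentials of $x$ is zero, so $\D(x)=\max\{0,-h(x)\}$ and $\U(x)=\max\{0,h(x)\}$. Orient each edge inside $X$ towards its end with larger $h$.

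For $w\in Y$, let $p$ be an in-neighbor with the least value of $h$, and $q$ an out-neighbor with the largest value. If $h(p)\ge h(q)$, keep any dipath of length two through $w$ with distinct ends. If $h(p)<h(q)$, keep
\begin{itemize}
\item the arc $pw$ and all arcs $xw$ with $h(x)<\min\{0,h(q)\}$;
\item the arc $wq$ and all arcs $wy$ with $h(y)>\max\{0,h(p)\}$.
\end{itemize}
No neighbor of $w$ occurs in both lists, so these choices are consistent.

We prove $\pt(x,W)\le\D(x)$ for $x\in X$ by induction on $\D(x)$. Let $\D(x)=k>0$, so that $h(x)=-k$. Let $x'$ be the next vertex of $X$ on a shortest dipath from $x$ to $W$ in $D-C$. Then $\D(x')<k$, and so $h(x')>h(x)$. If $x'$ follows $x$ directly, the arc $xx'$ is kept and induction applies to $x'$. Otherwise the dipath starts with $xwx'$ for some $w\in Y$, and
\[
h(p)\le h(x)<h(x')\le h(q).
\]
Then $x\to w\to q$ and $\D(q)\le\D(x')=k-2$, so induction applies to $q$. By symmetry, $\pt(U,y)\le\U(y)$ for $y\in X$.

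With \eqref{eq:sumall}, this gives $\pt(x,C)+\pt(C,y)\le d+8$ for $x,y\in X$. Every vertex of $Y$ sends an arc to $X$ and receives one from $X$, which adds at most one to each term. A vertex of $C$ contributes zero. The lemma follows.
\end{proof}

\subsection{Joins and $2K_2$-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Suppose that $D$ has a dicycle of length $3$, $4$ or $5$ whose vertex set $C$ satisfies the hypothesis of Lemma~\ref{lem:core}. Apply the lemma and keep the arcs of this dicycle. Then $\pt(x,y)\le\pt(x,C)+4+\pt(C,y)\le d+14$ for all $x,y$, and we are done.

Let the underlying graph be $2K_2$-free. The digraph $D$ has a dicycle of length at least three: a fixed arc lies on one, and if there is no fixed arc, any cycle of the underlying graph gives one. A shortest such dicycle has no chord, so its length is at most five. An edge of the underlying graph outside its closed neighborhood would create an induced $2K_2$. So the first paragraph applies.

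Now let the underlying graph be a join of $A$ and $B$. If one side has a single vertex, Lemma~\ref{lem:core} with that side as $C$ gives $\odiam(D)\le d+10$. So let $|A|,|B|\ge2$. Any set $C$ that meets both sides has $N[C]=V$. We may thus assume that no dicycle of length $3$ or $4$ meets both sides.

\medskip\noindent{\bf Case 1.} Some $u\in A$ and $v\in B$ form a $2$-cycle.

Apply Lemma~\ref{lem:core} with $C=\{u,v\}$. Suppose that $x',y'\notin C$, where $x'$ sends an arc to $C$ and $y'$ receives an arc from $C$ in the orientation. We claim that $\pt(x',y')\le2$.

This is clear if the two arcs meet $C$ in the same vertex. By symmetry, let $x'\to u$ and $v\to y'$. None of $vx'$, $y'u$ and $y'x'$ is an arc of $D$, since each would close a dicycle of length $3$ or $4$ with the arc $uv$. If $x'\in A$, then $x'\to v\to y'$. If $y'\in B$, then $x'\to u\to y'$. Otherwise $x'\in B$ and $y'\in A$, so $x'\to y'$. This proves the claim. Hence $\pt(x,y)\le d+10$ for all $x,y\notin C$.

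Both $u$ and $v$ have neighbors outside $C$, and the orientation has an arc entering $C$ and an arc leaving $C$. We can therefore choose an entering arc and a leaving arc at different vertices of $C$. Orient the edge $uv$ so that it forms a directed walk with these two arcs. Each vertex of $C$ is then within distance two of $V\setminus C$ in both directions. Thus the diameter is at most $d+14$.

\medskip\noindent{\bf Case 2.} All arcs between $A$ and $B$ are fixed.

These arcs form a bipartite tournament with no dicycle of length $4$. It is acyclic, since any longer dicycle has a chord. Let $W$ be its set of vertices of in-degree zero, and put $U=V\setminus W$. The set $W$ is nonempty and lies on one side, say $A$. We have $W\to B$, and every vertex of $A\setminus W$ receives a fixed arc from $B$. So every vertex of $W$ reaches every vertex of $U$ by at most two fixed arcs.

Put $\D(x)=\dist(x,W)$ and $\U(x)=\dist(U,x)$, and orient every edge towards its end with larger $\U-\D$. This function increases strictly along shortest dipaths to $W$ and along shortest dipaths from $U$. All these dipaths are therefore kept, and
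\[
\pt(x,y)\le\D(x)+2+\U(y).
\]
If $x\in W$ or $y\in U$, the right side is at most $d+2$. Otherwise, a shortest dipath of $D$ from $x$ to $y$ has an arc from $U$ to $W$. Then $\D(x)+\U(y)\le d+1$, and $\pt(x,y)\le d+3$.
\end{proof}

\subsection{The other forbidden subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $H$ is an induced subgraph of $P_4$ or $2K_2$, then every $H$-free graph is $P_4$-free or $2K_2$-free. The bound follows from Theorems~\ref{thm:seinsche} and~\ref{thm:join}.

Suppose that $H$ contains a cycle. For $n>|V(H)|$, the bidirected cycle on $n$ vertices has an $H$-free underlying graph. Its diameter is $\lfloor n/2\rfloor$ and its oriented diameter is $n-1$.

Suppose that $H$ has three independent vertices. For $m\ge2$, take the tournament on $a_0,\ldots,a_m$ with the arcs $a_ia_{i+1}$ and the arcs $a_ja_i$ for $j\ge i+2$. Take a disjoint copy on $b_0,\ldots,b_m$. Add a $2$-cycle on $a_0,b_0$ and the arc $a_mb_0$. The underlying graph is bridgeless. It is covered by two cliques, so it is $H$-free.

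Since $\dist(a_i,a_0)\le2$ and $\dist(a_0,a_i)=i$, and likewise in the second copy, the diameter is at most $m+3$. A strong orientation must keep $b_0a_0$, the only arc leaving the second copy. Every dipath from $a_0$ to $b_m$ then uses $a_mb_0$ and has length at least $2m+1$.

In both cases the difference is unbounded. Any remaining $H$ is a forest without three independent vertices, so it has at most four vertices. On four vertices, the only such forests are $P_4$ and $2K_2$. The smaller ones are induced subgraphs of $P_4$.
\end{proof}

\section{Conclusion}

We have shown that a strong bridgeless semicomplete multipartite digraph can be oriented at a cost of at most $2$ in the diameter. This proves Conjecture~\ref{conj} with the optimal constant. The construction needs only degree counts and one breadth-first search, or a minimal edge cover in the case of Lemma~\ref{lem:twolayers}. It can be carried out in $O(|V|^2)$ time, and so it approximates the oriented diameter within an additive error of $2$.

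Theorem~\ref{thm:dichotomy} identifies all the single forbidden induced subgraphs that force an additive bound. We have not tried to optimize its constant $14$.

One finer question remains. By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}, the largest oriented diameter of a strong bridgeless semicomplete multipartite digraph of diameter $d\ge2$ is $d+1$ or $d+2$, and it equals $d+2$ for $d=2$. We do not know whether it equals $d+1$ for all large $d$.

\end{document}
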